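\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\dens}{\operatorname{dens}}
\newcommand{\mL}{\mathsf L}
\newcommand{\mC}{\mathsf C}
\newcommand{\mR}{\mathsf R}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[Cusick's inequality for Zeckendorf expansions]
{A proof of Cusick's inequality for the Zeckendorf sum of digits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11A63; Secondary 11B39, 05A20, 60E15}
\keywords{Zeckendorf expansion, sum of digits, Cusick conjecture, correlation
measures, medians, invariant cones}

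\begin{abstract}
We prove the analogue of Cusick's conjecture for the Zeckendorf expansion.
If $s_F(n)$ is the number of Fibonacci numbers in the Zeckendorf expansion of
$n$, then
\[
\lim_{X\to\infty}\frac1X\#\{0\le n<X:\ s_F(n+r)\ge s_F(n)\}>\frac12
\]
for every integer $r\ge1$. The same is true of the event $s_F(n+r)\le s_F(n)$,
and the constant $1/2$ is optimal in both statements. We express the law of
$s_F(n+r)-s_F(n)$ through products of three explicit matrices, and then show
that the bias is a sum of coefficients of a nonnegative power series in two
variables.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $F_0=0$, $F_1=1$ and $F_{i+2}=F_{i+1}+F_i$. Every integer $n\ge0$ has a
unique Zeckendorf expansion
\[
 n=\sum_{i\ge0}\eps_i(n)F_{i+2},\qquad
 \eps_i(n)\in\{0,1\},\quad \eps_i(n)\eps_{i+1}(n)=0.
\]
Put $s_F(n)=\sum_i\eps_i(n)$. Spiegelhofer \cite[Lemma~1.30]{Spiegelhofer2014}
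showed that the natural densities
\[
 \mu_r(d)=\dens\{n:s_F(n+r)-s_F(n)=d\}\qquad(d\in\Z)
\]
exist. They form a probability measure $\mu_r$ on $\Z$. We allow negative
shifts, for which $\mu_{-r}(d)=\mu_r(-d)$, and we study
\[
 c_r:=\dens\{n:s_F(n+r)\ge s_F(n)\}=\mu_r(\Z_{\ge0}).
\]

For the binary sum of digits, Cusick conjectured that the corresponding density
always exceeds $1/2$. Drmota, Kauers and Spiegelhofer \cite{DKS2016} proved
this for almost all shifts, and Spiegelhofer and Wallner \cite{SW2023} proved it
for all shifts with sufficiently many blocks of ones. Tar\l{}owski
\cite{Tarlowski2026a} recast the problem in terms of stopped random walks.
Cheng \cite{Cheng2026} then proved the conjecture by identifying the stopping
times as exit times from sets of subsequences. The stronger Tu--Deng conjecture
was settled soon afterwards \cite{LLX2026,Cusick2026}.

The inequality depends on the numeration system. Tar\l{}owski
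\cite{Tarlowski2026b} showed that it fails in every integer base $b\ge3$. This
leaves the question whether it holds in the basic nonintegral system, the
Zeckendorf expansion, where much less is known. Dekking \cite{Dekking2021}
determined the sign of $s_F(n+1)-s_F(n)$ for all $n$. The closest earlier work
is that of Hosten \cite{Hosten2023}. He gave an algorithm computing $\mu_r$ for
a given $r$, proved that $\mu_r$ has mean zero and that $\mu_{F_k}=\mu_1$ for
$k\ge3$, and established a mixing property for the contributions of the blocks
of $r$. His results give $c_r>1/2$ for Fibonacci numbers, and they decide any
single further case. We know of no earlier result on the sign of $c_r-1/2$ for
general shifts, or even for almost all shifts.

The difficulty is that Zeckendorf carries travel in both directions, because
$2F_k=F_{k+1}+F_{k-2}$. The binary theory rests on a recurrence expressing the
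measures for $2r$ and $2r+1$ through those for $r$ and $r+1$. Hosten
\cite[Section~1]{Hosten2023} points out that no such inductive relations were
available for $\mu_r$. We find a recursion of this kind and use it to answer
the question for all shifts.

\begin{thm}\label{thm:main}
For every integer $r\ge1$,
\begin{equation}\label{eq:main}
 \mu_r(\Z_{\ge0})>\frac12\qquad\text{and}\qquad\mu_r(\Z_{\le0})>\frac12.
\end{equation}
Thus $0$ is the unique median of $\mu_r$. Each of the two quantities in
\eqref{eq:main} has infimum $1/2$ over $r\ge1$.
\end{thm}

The argument runs as follows. Put $\phi=(1+\sqrt5)/2$ and $x=\phi^{-1}$. We
first show that the generating function of $\mu_r$ is obtained from a product of
three $6\times6$ matrices $\mL,\mC,\mR$. Their entries are polynomials in
$A=x^2z$ and $B=x^2z^{-1}$. When $A$ and $B$ are treated as independent
variables, the product yields a power series
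\[
 \Gamma=1+(A+B-2x^2)\sum_{i,j\ge0}g_{ij}A^iB^j .
\]
Next, an exact formula reduces the bound $c_r\ge1/2$ to the inequalities
\begin{equation}\label{eq:deletion}
 2x^2(i+1)g_{i+1,j}\le(i+j+1)g_{ij}.
\end{equation}
This reduction adapts Cheng's median formula
\cite[Proposition~4.2]{Cheng2026}, and \eqref{eq:deletion} plays the part of his
marked-deletion count \cite[Lemma~4.3]{Cheng2026}. A two-variable factorization
of the same shape is used in base two by Liu, Luo and Xie \cite{LLX2026}.

In our setting the $g_{ij}$ lie in $\Z[\phi]$ and come from matrices with entries
of both signs, so there is no evident family of words to count. We prove
\eqref{eq:deletion} by differentiating the matrix product. Linear inequalities
preserved by the three matrices show that all resulting terms are nonnegative,
apart from one term for each factor $\mC$. That term is dominated by
contributions of the factors which follow. Finally, the inequality is strict
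because $c_r$ is an algebraic integer.

Section~\ref{sec:pairs} introduces refined correlations, and
Section~\ref{sec:recursion} derives the matrix recursion from them. The median
formula is in Section~\ref{sec:median}, and the invariant inequalities are in
Section~\ref{sec:cones}. In Section~\ref{sec:proof} we establish
\eqref{eq:deletion} and deduce Theorem~\ref{thm:main}.

\section{Zeckendorf digits and pair correlations}\label{sec:pairs}

\subsection{The conjugate coordinate}
We use without comment the identities
\[
 x+x^2=1,\qquad 2x^2+x^3=1,\qquad \phi^2=\phi+1.
\]
For $n\ge0$, put
\[
 n^*=\sum_{i\ge0}\eps_i(n)(-x)^i,\qquad
 n'=\sum_{i\ge0}\eps_{i+1}(n)F_{i+2}.
\]
Then $-1<n^*<\phi$ and $n^*=\eps_0(n)-x(n')^*$. It follows that
\begin{equation}\label{eq:windows}
 n^*\in(-1,x)\ \text{ if }\eps_0(n)=0,\qquad
 n^*\in(x,\phi)\ \text{ if }\eps_0(n)=1.
\end{equation}
Since $F_{i+2}-(-x)^i=\phi^2F_i$, we have $n^*\equiv n\pmod{\phi^2\Z}$. As
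$\Z[\phi]=\Z\oplus\phi^2\Z$, each $y\in\Z[\phi]$ is congruent modulo $\phi^2\Z$
to exactly one integer $r$. The equation $m^*-n^*=y$ then forces $m=n+r$.

The map $n\mapsto(\eps_0(n),n')$ is a bijection onto the pairs
$(i,k)\in\{0,1\}\times\Z_{\ge0}$ with $i\,\eps_0(k)=0$, and $n'=xn+O(1)$.
Therefore
\begin{equation}\label{eq:scaling}
 \dens\{n:\eps_0(n)=i,\ n'\in\mathcal E\}=x\dens\mathcal E
\end{equation}
whenever $\mathcal E$ has a density and $i\,\eps_0(k)=0$ for all
$k\in\mathcal E$.

\subsection{Refined correlations}
For $y\in\Z[\phi]$ and $i,j\in\{0,1\}$, let $q_{ij}(y)$ be the Laurent series
in $z$ whose coefficient of $z^d$ is the density of those $n$ for which some
$m\ge0$ satisfies
\[
 m^*-n^*=y,\qquad \eps_0(n)=i,\qquad\eps_0(m)=j,\qquad s_F(m)-s_F(n)=d.
\]
Put $q(y)=\sum_{i,j}q_{ij}(y)$ and $\gamma_r=\sum_d\mu_r(d)z^d$.

We check that these densities exist and are countably additive in $d$. After
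exchanging $m$ and $n$ we may assume $r\ge0$. Let
$n_k=\sum_{l<k}\eps_l(n)F_{l+2}$. By \eqref{eq:scaling}, each value of $n_k$ is
taken with density $x^k$ or $x^{k+1}$. Suppose that $n_k$ and $n_k+r$ both lie
in $[0,F_{k+1})$, or both lie in $[F_{k+1},F_{k+2})$. Then they have the same
digit $\eps_{k-1}$, so adding $r$ to $n$ changes only the lowest $k$ digits. In
this case $n_k$ decides all four conditions. The remaining $n$ have density at
most $2rx^k$, which tends to zero with $k$. This proves the claim.

All these series lie in the Banach algebra $\ell^1(\Z)$. We have $q(0)=1$, and
$q(y)=0$ for $|y|\ge\phi^2$. Hence
\begin{equation}\label{eq:gamma-q}
 \gamma_r=q(y)+q(y-\phi^2)\qquad
 \text{if }0\le y\le\phi^2\text{ and }y\equiv r\pmod{\phi^2\Z}.
\end{equation}
Replacing $y$ by $-y$ replaces $z$ by $z^{-1}$ in $q(y)$. Every identity for $q$
thus has a \emph{mirror image}. Set
\[
 A=x^2z,\qquad B=x^2z^{-1},\qquad \kappa=A+B-2x^2 .
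\]
The next lemma is a weighted form of the renormalisation equations for pair
correlations of the Fibonacci chain; compare Baake and G\"ahler \cite{BG2016}.

\begin{lem}\label{lem:q}
For $y\in\Z[\phi]$,
\begin{align}
 q(y)&=xz\,q(\phi-\phi y)&&(y\ge\phi),\label{eq:q1}\\
 q(y)&=Bq(\phi^2y-\phi)+Aq(\phi^2y-\phi^2)+x^3q(\phi^4-\phi^3y)
   &&(1\le y\le\phi),\label{eq:q2}\\
 q(y)&=xq(-\phi y)+x^2q(\phi^2y)+Aq(\phi^2y-\phi^2)
   &&(0\le y\le1).\label{eq:q3}
\end{align}
\end{lem}

\begin{proof}
If $(n,m)$ is counted by $q_{ij}(y)$, then $(m')^*-(n')^*=\phi(j-i-y)$. By
\eqref{eq:scaling},
\begin{align*}
 q_{00}(y)&=xq(-\phi y),
 &q_{01}(y)&=xz\,(q_{00}+q_{10})(\phi-\phi y),\\
 q_{11}(y)&=xq_{00}(-\phi y)=x^2q(\phi^2y),
 &q_{10}(y)&=xz^{-1}(q_{00}+q_{01})(-\phi-\phi y).
\end{align*}
By \eqref{eq:windows}, the series $q_{00},q_{11},q_{01},q_{10}$ vanish for
$|y|\ge\phi$, $|y|\ge1$, $y\le0$ and $y\ge0$, respectively. This gives
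\eqref{eq:q1} and \eqref{eq:q3}.

For $1\le y\le\phi$ we have $q(y)=q_{00}(y)+q_{01}(y)$. The mirror image of
\eqref{eq:q1} gives $q_{00}(y)=Bq(\phi^2y-\phi)$. Since $\phi^2y-\phi^3\le0$,
\[
 q_{01}(y)=Aq(\phi^2y-\phi^2)+x^2q_{00}(\phi^2y-\phi^3),
\]
and the last term equals $x^3q(\phi^4-\phi^3y)$.
\end{proof}

\section{Correlation measures and a three-letter recursion}\label{sec:recursion}

\subsection{The three matrices}
To a column vector $v=(S,T,P,N,\alpha,\beta)$ we attach the linear forms
\begin{equation}\label{eq:forms}
\begin{aligned}
 S^\circ&=S-x\beta, & T^\circ&=T-x\alpha,\\
 \alpha'&=x^2N+B\alpha, & \beta'&=x^2P+A\beta,\\
 V&=\alpha'-x^2\alpha, & U&=\beta'-x^2\beta,\\
 J&=xS+x^2(P+N)+\kappa\beta,\quad & K&=xT+x^2(P+N)+\kappa\alpha,\\
 I^+&=AS^\circ+xV+x^3\beta, & I^-&=BT^\circ+xU+x^3\alpha,
\end{aligned}
\end{equation}
and
\begin{equation}\label{eq:I}
 I=I^++I^-=AS^\circ+BT^\circ+x\alpha'+x\beta'=AS+BT+x^3(P+N).
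\end{equation}
Define three matrices over $\Z[\phi][A,B]$ by
\begin{equation}\label{eq:matrices}
\begin{aligned}
 \mL v&=(xJ+x^2S,\ I,\ U,\ J-U,\ \alpha',\ 0),\\
 \mR v&=(I,\ xK+x^2T,\ K-V,\ V,\ 0,\ \beta'),\\
 \mC v&=(xI+x^2J+\kappa\alpha',\ xI+x^2K+\kappa\beta',\ I^+,\ I^-,\ 0,\ 0).
\end{aligned}
\end{equation}
Here mirroring means the exchanges $A\leftrightarrow B$, $S\leftrightarrow T$,
$P\leftrightarrow N$ and $\alpha\leftrightarrow\beta$. It swaps the two columns
of \eqref{eq:forms}, swaps $\mL$ with $\mR$, and fixes $\mC$.

Let $\Omega=\Z[\phi]\cap[0,\phi]$. For $w\in\Omega$, let $v(w)$ be the column
with entries
\begin{align*}
 S&=q(w)+q(w-\phi^2), & T&=q(w+1)+q(w-\phi),\\
 P&=q(\phi^2-\phi w), & N&=q(-\phi w),\\
 \alpha&=x^2\sum_{j\ge0}B^jq(-\phi^{2j+3}w),
 &\beta&=x^2\sum_{j\ge0}A^jq\bigl(\phi^{2j+3}(\phi-w)\bigr).
\end{align*}
Then $v(\phi-w)$ is the mirror image of $v(w)$. Note that $\alpha=0$ when
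$w\ge x$, and that $\beta=0$ when $w\le1$.

\begin{lem}\label{lem:defect}
For $w\in\Omega$ and $v=v(w)$,
\begin{equation}\label{eq:defect}
 xz\,q(-\phi w)-q(w+1)=x(z-1)\alpha .
\end{equation}
Consequently $xz^{-1}q(w+1)=V$ and $xz\,q(w-\phi^2)=U$.
\end{lem}

\begin{proof}
For any $w\ge0$ in $\Z[\phi]$, write $\delta(w)$ for the left side of
\eqref{eq:defect}. If $w\le x$, then the mirror image of \eqref{eq:q3} and
equation \eqref{eq:q2} give
\begin{align*}
 xz\,q(-\phi w)&=Aq(\phi^2w)+x^3z\,q(-\phi^3w)+x^3q(\phi^2-\phi^3w),\\
 q(w+1)&=Aq(\phi^2w)+Bq(\phi^2w+1)+x^3q(\phi^2-\phi^3w).
\end{align*}
Subtracting, we find
\[
 \delta(w)=x^3(z-1)q(-\phi^3w)+B\,\delta(\phi^2w).
\]
For $w\ge x$ this remains true, since $\delta$ vanishes there by \eqref{eq:q1},
and $q(-\phi^3w)=0$. Now $\delta$ is bounded and $\|B\|_1<1$, so iteration
proves \eqref{eq:defect}. Multiplying \eqref{eq:defect} by $xz^{-1}$ gives the
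formula for $V$. The formula for $U$ is its mirror image.
\end{proof}

\begin{prop}\label{prop:recursion}
For every $w\in\Omega$,
\[
 v(x^2w)=\mL v(w),\qquad v(1-x^3w)=\mC v(w),\qquad v(1+x^2w)=\mR v(w).
\]
\end{prop}

\begin{proof}
All forms below are evaluated at $v(w)$. Lemmas~\ref{lem:q} and
\ref{lem:defect} give
\begin{align*}
 q(1+x^2w)&=Bq(w+1)+Aq(w)+x^3P=xV+AS-xU+x^3P=I^+,\\
 q(\phi^2-xw)&=xz\,q(w-\phi^2)=U,\\
 q(-xw)&=xq(w)+x^2N+BP=xS-z^{-1}U+x^2N+BP=J-U.
\end{align*}
The mirror image of the first line is $q(x^2w-\phi)=I^-$. Moreover, for
$0\le u\le1$, equation \eqref{eq:q3} and the mirror image of \eqref{eq:q1} show
that the first entry of $v(u)$ is
\begin{equation}\label{eq:first-entry}
 xq(-\phi u)+x^2q(\phi^2u)+Aq(\phi^2u-\phi^2)+xz^{-1}q(\phi^2-\phi u).
\end{equation}

Take $u=x^2w$. By the formulas just obtained and the definitions of $\alpha$ and
$\beta$, the last five entries of $v(u)$ are $I,U,J-U,\alpha',0$. The first is
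\[
 x(J-U)+x^2q(w)+xU+x^2q(w-\phi^2)=xJ+x^2S.
\]
This proves the assertion for $\mL$. Since $1+x^2w=\phi-x^2(\phi-w)$, the
assertion for $\mR$ is its mirror image.

Now take $u=1-x^3w\in[x,1]$. The last four entries of $v(u)$ are $I^+,I^-,0,0$.
By \eqref{eq:first-entry}, the first entry is
\[
 xI^-+x^2U+A(J-U)+xz^{-1}I^+
 =xI+x^2J+x(1-z^{-1})\bigl(xz(J-U)-I^+\bigr).
\]
Equation \eqref{eq:defect} at $x^2w$ reads $xz(J-U)-I^+=x(z-1)\alpha'$, so the
last summand is $\kappa\alpha'$. The second entry follows by mirroring, because
$\phi-u=1-x^3(\phi-w)$.
\end{proof}

\subsection{The initial columns}
The entries of $v(0)$ other than $T$ are read off from the definition. The
relation $v(0)=\mL v(0)$ then gives $T=A+BT+x^3$. Hence
\begin{equation}\label{eq:initial}
\begin{aligned}
 v(0)&=\Bigl(1,\ 1+\frac{\kappa}{1-B},\ 0,\ 1,\ \frac{x^2}{1-B},\ 0\Bigr),\\
 v(\phi)&=\Bigl(1+\frac{\kappa}{1-A},\ 1,\ 1,\ 0,\ 0,\ \frac{x^2}{1-A}\Bigr).
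\end{aligned}
\end{equation}
In particular, $\gamma_1=1+\kappa/(1-B)=(A+x^3)/(1-B)$ by \eqref{eq:gamma-q}.

\begin{prop}\label{prop:product}
For every $r\in\Z$ there are $k\ge0$, matrices
$M_1,\dots,M_k\in\{\mL,\mC,\mR\}$ and a column $v_0\in\{v(0),v(\phi)\}$ such that
\begin{equation}\label{eq:product}
 \gamma_r=(0,0,1,1,0,0)\,M_k\cdots M_1v_0 .
\end{equation}
Conversely, each such product equals $\gamma_r$ for some $r\in\Z$.
\end{prop}

\begin{proof}
By \eqref{eq:gamma-q}, the column $v(w)$ satisfies $P+N=\gamma_r$, where
$r\equiv-\phi w\pmod{\phi^2\Z}$. Since $\phi$ is a unit, every integer $r$
arises from some $w\in\Omega$. By Proposition~\ref{prop:recursion}, it remains to
show that every $w\in\Omega$ is reached from $0$ or $\phi$ by the three maps
$x^2w$, $1-x^3w$ and $1+x^2w$.

These maps send $[0,\phi]$ onto $[0,x]$, $[x,1]$ and $[1,\phi]$. So one of
$\phi^2w$, $\phi^3(1-w)$ and $\phi^2(w-1)$ is a preimage of $w$ in $\Omega$.
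Denote Galois conjugation by a bar. Since $\bar\phi=-x$, the conjugate of this
preimage has modulus at most $x^2(|\bar w|+1)$. As $x^2/(1-x^2)<1$, repeatedly
taking preimages leads to some $w\in\Omega$ with $|\bar w|<1$.

Write this point as $w=i+j\phi$ with $i,j\in\Z$. Then
$j\sqrt5=w-\bar w\in(-1,\phi^2)$, so $j\in\{0,1\}$. If $j=0$, then $w=0$. If
$j=1$, then $w\le\phi$ and $|i-x|<1$ force $i=0$, so $w=\phi$.
\end{proof}

\section{An exact median formula}\label{sec:median}

Fix $r$ and a representation \eqref{eq:product}. From here until the end of
Section~\ref{subsec:absorb}, we regard $A$ and $B$ as \emph{independent
indeterminates}. We keep $\kappa=A+B-2x^2$ and the formulas
\eqref{eq:forms}--\eqref{eq:matrices} and \eqref{eq:initial}. We work in
$\mathbb R[[A,B]]$, where $\kappa$ is invertible. The coefficient of $A^iB^j$ in
$f$ is written $f_{ij}$, and $f\ge0$ means that all $f_{ij}$ are nonnegative.

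Let $\Gamma(A,B)$ be the right side of \eqref{eq:product}, so that
$\gamma_r=\Gamma(x^2z,x^2z^{-1})$. Introduce the derivation
\[
 \partial=(2x^2-A)\frac{\partial}{\partial A}-B\frac{\partial}{\partial B}.
\]
It satisfies $\partial A=B-\kappa$, $\partial B=-B$ and
$\partial\kappa=-\kappa$. Put
\[
 g=\frac{\Gamma-1}{\kappa},\qquad
 H=-\frac{\partial\Gamma}{\kappa}=g-\partial g .
\]
Then
\begin{equation}\label{eq:H-coeff}
 H_{ij}=(i+j+1)g_{ij}-2x^2(i+1)g_{i+1,j},
\end{equation}
so \eqref{eq:deletion} is the statement $H\ge0$. The next result is the
counterpart of \cite[Proposition~4.2]{Cheng2026}.

\begin{prop}\label{prop:median}
We have $c_r\in\Z[\phi]$, and
\begin{equation}\label{eq:median}
 c_r=\frac12+\frac{\Gamma_{00}}2+\sum_{m\ge1}\frac{x^{4m}}{2m}H_{m-1,m}.
\end{equation}
Only finitely many terms are nonzero.
\end{prop}

\begin{proof}
Let $\mathcal R=\Z[\phi][A,B,(1-B)^{-1}]$ if $v_0=v(0)$, and
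$\mathcal R=\Z[\phi][A,B,(1-A)^{-1}]$ if $v_0=v(\phi)$. The congruences
$S\equiv T\equiv P+N\equiv1\pmod{\kappa\mathcal R}$ hold for $v_0$. They imply
$I\equiv J\equiv K\equiv1$, so all three matrices preserve them. Hence
$g\in\mathcal R$. In particular $g_{ij}\in\Z[\phi]$, the series $g$ is a
polynomial in one of its two variables, and it converges absolutely for
$|A|,|B|<1$. Thus
\[
 \gamma_r=1+x^2(z-2+z^{-1})\sum_{i,j}g_{ij}x^{2i+2j}z^{i-j}.
\]
The coefficients of the nonnegative powers of $z$ in $(z-2+z^{-1})z^d$ add up to
$1$ for $d=-1$, to $-1$ for $d=0$, and to $0$ otherwise. Therefore
\[
 c_r=1-x^2g_{00}+\sum_{m\ge1}x^{4m}\bigl(g_{m-1,m}-x^2g_{mm}\bigr).
\]
This is a finite sum of elements of $\Z[\phi]$. It becomes \eqref{eq:median} on
using \eqref{eq:H-coeff} and $\Gamma_{00}=1-2x^2g_{00}$.
\end{proof}

\begin{exa}
The shift $r=4$ corresponds to the column $\mC\mR v(0)$. Here
\[
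 \Gamma=\frac{(A+B+x^3)(A+x^3)}{1-B},\qquad
 H=\frac{A+x^3}{1-B}+\frac{A+B+x^3}{(1-B)^2}.
\]
Thus $\Gamma_{00}=x^6$, $H_{01}=1+3x^3$ and $H_{12}=4$, and \eqref{eq:median}
gives $c_4=0.6737\ldots$. This agrees with the values $\mu_4(2)=x^4$,
$\mu_4(1)=x^3$ and $\mu_4(0)=2x^4$.
\end{exa}

\section{Positivity for columns and rows}\label{sec:cones}

Cut the product \eqref{eq:product} at each position $0\le i\le k$ by setting
\[
 v_i=M_i\cdots M_1v_0,\qquad \ell_i=(0,0,1,1,0,0)\,M_k\cdots M_{i+1}.
\]
A single subscript $i$ on an entry or on a linear form means evaluation at $v_i$
or at $\ell_i$.

\subsection{Columns}
Let $\mathcal K$ be the set of columns for which
\[
 S^\circ,\ T^\circ,\ P,\ N,\ \alpha,\ \beta,\ U,\ V\ \ge0 .
\]
On $\mathcal K$ we also have $S,T,\alpha',\beta',I^+,I^-\ge0$. For a matrix $M$,
a tilde indicates evaluation at $Mv$ instead of $v$.

\begin{lem}\label{lem:cone}
The set $\mathcal K$ contains $v(0)$ and $v(\phi)$, and it is mapped into itself
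by $\mL$, $\mC$ and $\mR$.
\end{lem}

\begin{proof}
The set $\mathcal K$ is invariant under mirroring. At $v(0)$ we have
$T^\circ=A/(1-B)$, $V=x^3/(1-B)$ and $U=0$. This proves the first assertion.

Let $v\in\mathcal K$. Then
\begin{align*}
 J-U&=xS^\circ+x^2N+B\beta\ge0,\\
 W:=x^2(J-U)+(B-x^2)\alpha'&=x^3S^\circ+x^2B\beta+BV\ge0 .
\end{align*}
For $M=\mL$, the last four entries of $Mv$ are therefore nonnegative, and
\[
 \tilde S^\circ=xJ+x^2S,\qquad
 \tilde T^\circ=AS^\circ+BT^\circ+x\beta',\qquad
 \tilde U=x^2U,\qquad\tilde V=W.
\]
The case $M=\mR$ is the mirror image. For $M=\mC$ we have
$\tilde\alpha=\tilde\beta=0$, so only $\tilde S$ and $\tilde T$ need attention.
By \eqref{eq:I},
\begin{equation}\label{eq:S-after-C}
 \tilde S=x(AS^\circ+BT^\circ)+A\alpha'+x^2\beta'+x^2U+W\ge0,
\end{equation}
and $\tilde T$ is its mirror image.
\end{proof}

We need three more forms:
\[
 \Delta=\frac{S-T}{\kappa},\qquad \sigma=S-B\Delta,\qquad
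 \sigma^\circ=\sigma-x\beta .
\]

\begin{lem}\label{lem:sigma}
We have $\sigma^\circ_i\ge0$ for all $i$. Moreover,
\[
 \sigma^\circ_i\ge x^3N_{i-1}\ \text{ if }M_i=\mR,\qquad
 \sigma^\circ_i\ge xBT^\circ_{i-1}\ \text{ if }M_i=\mC .
\]
\end{lem}

\begin{proof}
We have $\sigma^\circ=1/(1-B)$ at $v(0)$ and $\sigma^\circ=0$ at $v(\phi)$.
Subtracting the second entry from the first in \eqref{eq:matrices} gives the
values of $\tilde\Delta$ below. The values of $\tilde\sigma^\circ$ follow from
these, with the help of \eqref{eq:S-after-C} in the last case:
\begin{align*}
 \mL:\quad\tilde\Delta&=-\sigma^\circ,
 &\tilde\sigma^\circ&=\tilde S+B\sigma^\circ,\\
 \mR:\quad\tilde\Delta&=T^\circ+A\Delta,
 &\tilde\sigma^\circ&=A\sigma^\circ+x\alpha',\\
 \mC:\quad\tilde\Delta&=x^3\Delta+V-U,
 &\tilde\sigma^\circ&=x(AS^\circ+BT^\circ)+x^3\sigma^\circ\\
 &&&\qquad+A\alpha'+(B+x^2)\beta'+x^2U.
\end{align*}
Induction and Lemma~\ref{lem:cone} give all three assertions.
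\end{proof}

\subsection{Rows}
Write a row vector as $\ell=(s,t,p,n,\kappa a,\kappa b)$. From now on $n$ denotes
this entry rather than an integer. Put
\[
 \psi=\frac{p-n}{\kappa},\qquad p^+=p+x(s+t),\qquad n^+=n+x(s+t).
\]
Mirroring acts by $s\leftrightarrow t$, $p\leftrightarrow n$,
$a\leftrightarrow b$ and $\psi\mapsto-\psi$. A hat indicates evaluation at
$\ell M$ instead of $\ell$. Transposing \eqref{eq:matrices} gives the following
table.
\begin{equation}\label{eq:rows}
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccc}
 &\mL&\mR&\mC\\ \hline
 \hat s&At+2x^2s+xn&As&Ap^++x^3s\\
 \hat t&Bt&Bs+2x^2t+xp&Bn^++x^3t\\
 \hat p&x^2p^+&x^2(p^++\kappa b)&x^3n+2x^4s+x^2(A+B)t\\
 \hat n&x^2(n^++\kappa a)&x^2n^+&x^3p+2x^4t+x^2(A+B)s\\
 \hat a&Ba&p+xt-(B-x^2)\psi&x^2t+Bs+x(B-x^2)\psi\\
 \hat b&n+xs+(A-x^2)\psi&Ab&x^2s+At-x(A-x^2)\psi\\
 \hat\psi&x^2(\psi-a)&x^2(\psi+b)&x^2(t-s)-x^3\psi
\end{array}
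\end{equation}
The quantity $\psi$ has no fixed sign. We control it through the forms
\begin{align*}
 t^\circ&=t-x\psi,&a^\circ&=a-\psi,&Z&=p+xt-x^2b-B\psi,\\
 s^\circ&=s+x\psi,&b^\circ&=b+\psi,&Z'&=n+xs-x^2a+A\psi.
\end{align*}
The second line is the mirror image of the first.

\begin{lem}\label{lem:rows}
At every row $\ell_i$,
\[
 s,\ t,\ p,\ n,\ a,\ b,\ s^\circ,\ t^\circ,\ a^\circ,\ b^\circ,\ Z,\ Z'\ \ge0 .
\]
\end{lem}

\begin{proof}
The first four standard basis columns lie in $\mathcal K$. Applying $\ell_i$ to
them gives $s,t,p,n\ge0$ by Lemma~\ref{lem:cone}.

For the other eight forms we use downward induction on $i$. At $\ell_k$ we have
$Z=Z'=1$, and the remaining six vanish. Substituting \eqref{eq:rows} and using
$p-n=(A+B-2x^2)\psi$, we obtain for $M=\mL$
\begin{align*}
 \hat t^\circ&=Bt+x^3a^\circ,&\hat a^\circ&=x^2a^\circ+Ba,\\
 \hat a&=Ba,&\hat Z&=x^3t^\circ+xBt+x^2Ba;
\intertext{for $M=\mR$}
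 \hat t^\circ&=x^2t^\circ+Bs^\circ+xZ,&\hat a^\circ&=Z,\\
 \hat a&=Z+x^2b^\circ,&\hat Z&=2x^2Z+xBs^\circ+x^3(s+t);
\intertext{and for $M=\mC$}
 \hat t^\circ&=Bn^++x^3s^\circ,&\hat a^\circ&=x^2s+Bs^\circ,\\
 \hat a&=x^2t^\circ+Bs^\circ,&\hat Z&=x^3(p+xt+xs^\circ)+xBn^++x^2Bs.
\end{align*}
Every right side is nonnegative by the induction hypothesis. The mirror images
of these twelve identities deal with $s^\circ$, $b^\circ$, $b$ and $Z'$.
\end{proof}

Finally, attach an auxiliary series $e_i$ to each row $\ell_i$. Set $e_k=0$, and
pass from $\ell$ to $\ell M$ by the rule
\begin{equation}\label{eq:e}
 \hat e=
 \begin{cases}
  p^+-B\psi,&M=\mL,\\
  Ae,&M=\mR,\\
  x(p+2xs^\circ)+At^\circ,&M=\mC .
 \end{cases}
\end{equation}
Put $Y=xs+(A-2x^2)b-(A-x^2)e$.

\begin{lem}\label{lem:e}
We have $e_i\ge0$ and $Y_i\ge0$ for all $i$.
\end{lem}

\begin{proof}
The first assertion follows from Lemma~\ref{lem:rows}, because
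$p^+-B\psi=Z+x^2b+xs$. For the second, $Y_k=0$. By \eqref{eq:rows} and
\eqref{eq:e}, the value of $\hat Y$ is $x^3(s+t)$ for $M=\mL$, is $AY$ for
$M=\mR$, and is $x^3p+x^4s$ for $M=\mC$.
\end{proof}

\section{The deletion inequality and the proof of the main theorem}
\label{sec:proof}

\subsection{Differentiating the product}
Define
\begin{align*}
 h_0&=-\kappa^{-1}\ell_0\,\partial v_0+e_0\beta_0,\\
 h_i&=-\kappa^{-1}\ell_i(\partial M_i)v_{i-1}+e_i\beta_i-e_{i-1}\beta_{i-1}
 \qquad(1\le i\le k).
\end{align*}
The terms involving $e$ add up to $e_k\beta_k=0$. So the Leibniz rule gives
\begin{equation}\label{eq:leibniz}
 H=h_0+h_1+\dots+h_k .
\end{equation}
For $1\le i\le k$, let $\lambda_i$ be $t_i$, $s_i$ or $p_i^+$ according as $M_i$
is $\mL$, $\mR$ or $\mC$. By Lemma~\ref{lem:rows}, $\lambda_i\ge0$.

\begin{lem}\label{lem:terms}
We have $h_0\ge0$. For $1\le i\le k$,
\[
 h_i\ge
 \begin{cases}
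  \lambda_i\sigma^\circ_{i-1},&M_i\in\{\mL,\mR\},\\
  \lambda_i\sigma^\circ_{i-1}-\psi_iBT^\circ_{i-1},&M_i=\mC .
 \end{cases}
\]
\end{lem}

\begin{proof}
At $v(0)$ the nonzero derivatives are $\partial T=-\kappa/(1-B)^2$ and
$\partial\alpha=-x^2B/(1-B)^2$. At $v(\phi)$ they are
$\partial S=-x^3\kappa/(1-A)^2$ and $\partial\beta=x^2(2x^2-A)/(1-A)^2$. In these
two cases, respectively,
\[
 h_0=\frac{t_0+x^2Ba_0}{(1-B)^2}\ge0,\qquad
 h_0=\frac{x^2(Y_0+xe_0)}{(1-A)^2}\ge0 .
\]

Now let $i\ge1$. Row quantities are taken at $\ell_i$, and column quantities at
$v_{i-1}$. A dot denotes $\partial$ applied to the coefficients of a form, the
column being held fixed. From \eqref{eq:forms} and \eqref{eq:I},
\begin{gather*}
 \dot I=-\kappa\sigma,\qquad\dot J=-\kappa\beta,\qquad\dot K=-\kappa\alpha,
 \qquad \dot I^-=x(2x^2-A)\beta-BT^\circ,\\
 \dot U=\dot\beta'=(B-\kappa)\beta,\qquad\dot V=\dot\alpha'=-B\alpha .
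\end{gather*}
Hence $-\kappa^{-1}\ell_i(\partial M_i)v_{i-1}$ equals
\begin{align*}
 \mL:\quad&t\sigma+(p+xs-B\psi)\beta+Ba\alpha,\\
 \mR:\quad&s\sigma+(p+xt-B\psi)\alpha+(A-2x^2)b\beta,\\
 \mC:\quad&p^+\sigma+\psi\dot I^-+s(x^2\beta+\alpha'+B\alpha)
   +t\bigl(x^2\alpha+\beta'+(A-2x^2)\beta\bigr).
\end{align*}
Substitute $\sigma=\sigma^\circ+x\beta$ and $\beta'=U+x^2\beta$. In the cases
$\mL$ and $\mC$ the coefficient of $\beta$ becomes the series $\hat e$ of
\eqref{eq:e}, and $\beta_i=0$. In the case $\mR$ it becomes $Y+(A-x^2)e$, and
$\beta_i=U+x^2\beta$. Therefore
\begin{align*}
 \mL:\quad h_i&=t\sigma^\circ+Ba\alpha,\\
 \mR:\quad h_i&=s\sigma^\circ+(Z+x^2b)\alpha+Y\beta+eU,\\
 \mC:\quad h_i&=p^+\sigma^\circ-\psi BT^\circ+s(\alpha'+B\alpha)+t(x^2\alpha+U).
\end{align*}
Lemmas~\ref{lem:cone}, \ref{lem:rows} and \ref{lem:e} complete the proof.
\end{proof}

\subsection{Absorbing the remaining terms}\label{subsec:absorb}
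The one term of uncertain sign is dominated by the contributions of the run of
factors $\mR$ after it and of the factor ending that run.

\begin{lem}\label{lem:absorb}
Suppose that $M_i=\mC$. Let $j\in[i,k]$ be maximal such that
$M_{i+1},\dots,M_j$ all equal $\mR$. Then
\begin{equation}\label{eq:absorb}
 \psi_iBT^\circ_{i-1}\le\sum_{l=i+1}^{\min(j+1,k)}\lambda_l\sigma^\circ_{l-1}.
\end{equation}
\end{lem}

\begin{proof}
Put $m=j-i\ge0$, $D=BT^\circ_{i-1}\ge0$, and
\[
 G=\sum_{l=0}^{m-1}x^{2l}A^{m-1-l},\qquad G'=AG+x^{2m}=A^m+x^2G .
\]
By \eqref{eq:rows}, we have $s_{j-l}=A^ls_j$ and $b_{j-l}=A^lb_j$ for
$0\le l\le m$, and
\begin{equation}\label{eq:psi-run}
 \psi_i=x^{2m}\psi_j+x^2Gb_j .
\end{equation}
If $j=k$, then $\psi_i=0$, while the right side of \eqref{eq:absorb} is
nonnegative. So assume that $j<k$.

The entry $N_i$ is the value of $I^-$ at $v_{i-1}$, so $N_i\ge D$. Since
$\alpha_i=\dots=\alpha_j=0$, we have $N_{i+l}=x^{2l}N_i$ for $0\le l\le m$.
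Lemma~\ref{lem:sigma} now gives $\sigma^\circ_{i+l}\ge x^{2l+1}D$ for
$0\le l\le m$. It therefore suffices to prove
\begin{equation}\label{eq:goal}
 \psi_i\le xGs_j+x^{2m+1}\lambda_{j+1}.
\end{equation}
Below, quantities without a subscript are taken at $\ell_{j+1}$. We insert
\eqref{eq:rows} into \eqref{eq:psi-run} and use $(A-x^2)G=A^m-x^{2m}$.

Suppose first that $M_{j+1}=\mL$. Since $x\psi\le t$ and $a\ge0$,
\[
 \psi_i=x^2A^m\psi+x^2G(n+xs)-x^{2m+2}a\le xA^mt+x^2G(n+xs).
\]
The right side of \eqref{eq:goal} is $xG't+x^2G(n+2xs)$, which is at least as
large.

Suppose next that $M_{j+1}=\mC$. Since $-x\psi\le s$,
\[
 \psi_i=-x^3A^m\psi+x^2G't+x^4Gs-x^{2m+2}s\le x^2G'(s+t)\le xG'p^+ .
\]
Here $s_j\ge Ap^+$ and $\lambda_{j+1}=p^+$, so the right side of \eqref{eq:goal}
is at least $xG'p^+$.
\end{proof}

\begin{thm}\label{thm:deletion}
For every product of the form \eqref{eq:product}, we have $\Gamma\ge0$ and
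$H\ge0$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:cone}, $\Gamma=P_k+N_k\ge0$. By \eqref{eq:leibniz} and
Lemma~\ref{lem:terms},
\[
 H\ge\sum_{l=1}^k\lambda_l\sigma^\circ_{l-1}
   -\sum_{i:\,M_i=\mC}\psi_iBT^\circ_{i-1}.
\]
All terms of the first sum are nonnegative. The range of summation in
\eqref{eq:absorb} starts just after a factor $\mC$ and ends no later than the
next one. These ranges are therefore disjoint for distinct $i$, and
Lemma~\ref{lem:absorb} gives $H\ge0$.
\end{proof}

\subsection{Strictness and optimality}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Propositions~\ref{prop:product} and \ref{prop:median} and
Theorem~\ref{thm:deletion} give $c_r\ge1/2$ for every $r\in\Z$. Equality is
impossible, since $c_r\in\Z[\phi]$ and $1/2\notin\Z[\phi]$. Applying this to $r$
and to $-r$ proves \eqref{eq:main}.

For optimality, return to $A=x^2z$ and $B=x^2z^{-1}$. At $v(0)$ we have
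$I=K=\gamma_1$. So the column $\mR v(0)$ satisfies
\begin{equation}\label{eq:fibonacci-state}
 S=P+N=\gamma_1,\qquad\beta=0 .
\end{equation}
The matrix $\mL$ preserves \eqref{eq:fibonacci-state}, and on such columns it
acts by
\[
 P\mapsto x^2P,\qquad T\mapsto(A+x^3)\gamma_1+BT,\qquad
 \alpha\mapsto x^2N+B\alpha .
\]
Thus $\mL^m\mR v(0)\to\gamma_1v(0)$ in $\ell^1(\Z)^6$ as $m\to\infty$. Now fix
$k\ge1$. By linearity and continuity of each fixed matrix product, we may choose
$m_k,m_{k-1},\dots,m_1$ in this order so that
\[
 \mL^{m_k}\mR\cdots\mL^{m_1}\mR\,v(0)
\]
is as close as we like to $\gamma_1^kv(0)$. By Proposition~\ref{prop:product},
the convolution power $\mu_1^{*k}$ is therefore a limit in total variation of
measures $\mu_r$ with $r\in\Z$.

The formula $\gamma_1=1+\kappa/(1-B)$ shows that $\mu_1$ has mean zero and finite
positive variance. By the central limit theorem, both $\mu_1^{*k}(\Z_{\ge0})$ and
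$\mu_1^{*k}(\Z_{\le0})$ tend to $1/2$. Hence there are integers $r\ne0$ for which
both quantities in \eqref{eq:main} are arbitrarily close to $1/2$. Changing the
sign of $r$ exchanges the two quantities, so we may take $r\ge1$.
\end{proof}

\section{Further remarks}\label{sec:remarks}

Proposition~\ref{prop:recursion} is independent of the median problem, and it
gives a short proof of Hosten's identity $\mu_{F_k}=\mu_1$ \cite{Hosten2023}.
Indeed $\mL^m\mR v(0)=v(x^{2m})$, and $(-x)^i\equiv F_{i+2}\pmod{\phi^2\Z}$. For
$m\ge1$ this column therefore has $S=\gamma_{F_{2m+2}}$ and
$P+N=\gamma_{F_{2m+1}}$. Both equal $\gamma_1$ by \eqref{eq:fibonacci-state}.

Formula \eqref{eq:median} writes $c_r-1/2$ as a sum of nonnegative terms, but we
have not determined the size of this sum. It is natural to ask for the order of
magnitude of the smallest bias among shifts with a given value of $s_F(r)$. It
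would also be of interest to explain \eqref{eq:deletion} by an actual deletion of
letters, as in base two, and to decide for which Ostrowski numeration systems
Theorem~\ref{thm:main} remains true.

\end{document}
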